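# Iterated circumcenter sequences in spaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an iterated circumcenter sequence, each point is the circumcenter of the preceding $d+1$ points. Kanda and Koizumi showed that in $\mathbb R^d$ such a sequence is governed by a constant scale factor. We extend their structure theorem to the sphere and to hyperbolic space, where the scale factor obeys an exact monotonicity formula. We use it to classify the long-time behaviour in every dimension, with no smallness assumption.

On the sphere, the sequence of nearer circumcenters always converges. In hyperbolic space there are three regimes: exponential convergence, convergence at rate $1/k$ with a profile of period $2d+4$, and, exactly when $d\ge3$, expansion modelled on a Euclidean sequence of dimension $d-1$. Every model allowed by the classification occurs.

## 1. Introduction

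Throughout, $d\ge2$ and $n=d+2$.

Let $M_0=\mathbb R^d$. For $\kappa=\pm1$, equip $\mathbb R\times\mathbb R^d$ with the forms
$$(s,x)\cdot(t,y)=\kappa st+x\cdot y,\qquad \langle p,p'\rangle=\kappa\,p\cdot p',\qquad |v|^2=v\cdot v .$$
Let $M_\kappa=\{p:\langle p,p\rangle=1\}$, taking the upper sheet if $\kappa=-1$. Thus $M_1=\mathbb S^d$ and $M_{-1}=\mathbb H^d$. Put $o=(1,0)$. For points at distance $\rho$, the *chord* $|p-p'|$ equals $2\sin(\rho/2)$, $\rho$ or $2\sinh(\rho/2)$ according as $\kappa=1,0,-1$.

An *iterated circumcenter sequence* (ICS) is a sequence $(p_k)_{k\ge0}$ in $M_\kappa$ such that:

- any $d+1$ consecutive points are in general position (linearly independent, if $\kappa\neq0$);
- each $p_k$ with $k\ge d+1$ is equidistant from its $d+1$ predecessors.

Sequences are infinite unless we say otherwise. A spherical simplex has two antipodal circumcenters. A spherical ICS is *near* if its radii are all less than $\pi/2$, and *far* if they are all greater than $\pi/2$.

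We always discard the first $d$ terms and reindex. The ICS is then *special* in the sense of [KK], meaning that
$$|p_i-p_k|=\ell_k:=|p_k-p_{k-1}|\qquad\text{whenever } 0<k-i\le d+1 .$$
Put
$$c_k=1-\frac{\kappa\ell_k^2}{2},\qquad a_k=\frac{\ell_k^2}{4\ell_{k+1}^2}.$$
For $\kappa\ne0$ we have $\langle p_i,p_k\rangle=c_k$ whenever $0<k-i\le d+1$.

### Previously known results

Goddyn [G] conjectured that a periodic ICS in $\mathbb R^d$ has period $2d+4$. Kanda and Koizumi [KK] proved this, and they report an independent proof by Ardanuy.

To state their results, let $J(\alpha_1,\dots,\alpha_m)$ be the symmetric tridiagonal matrix of size $m+1$ with diagonal entries $1$ and off-diagonal entries $-\sqrt{\alpha_i}$. Its determinant is their polynomial $F$, which satisfies
$$F(\alpha_1,\dots,\alpha_m)=F(\alpha_1,\dots,\alpha_{m-1})-\alpha_mF(\alpha_1,\dots,\alpha_{m-2}),$$
with $F=1$ on empty lists. Let $U_m=\{\alpha\in\mathbb R_{>0}^{m-1}:J(\alpha)\text{ is positive definite}\}$.

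**Theorem KK** ([KK, Theorems 1.2 and 1.3, Lemma 2.7, §§3–4]). *Let $m\ge2$.*

1. *A positive sequence $(\ell_k)$ is the chord sequence of a special ICS in $\mathbb R^m$ if and only if $(a_k,\dots,a_{k+m-2})\in U_m$ and $F(a_k,\dots,a_{k+m-1})=0$ for all $k$. The ICS is unique up to isometry, and every point of $U_m$ occurs.*
2. *Each such ICS satisfies $p_{k+m+2}=v-rp_k$ for some vector $v$ and some scale factor $r>0$. The possible values of $r$ form the interval $[\cos^{m+2}(\pi/(m+2)),\infty)$.*
3. *The ICS is periodic if and only if $r=1$, and its period is then $2m+4$.*

In $\mathbb R^1$ an ICS is a sequence of midpoints. Part 1 still holds, and $r=1/8$.

We call a Euclidean ICS *centred* if $v=0$, which can be arranged by a translation. We write $q$ for Euclidean sequences used as models, and $b_k=|q_k-q_{k-1}|$ for their chords.

To my knowledge Theorem KK is the strongest known result on these sequences, and the curved case has not been treated. Tsukerman [T] studied a different circumcenter iteration in non-Euclidean geometry, in which $d+2$ points are replaced simultaneously.

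### New results

**Theorem 1 (structure and monotonicity).** *Let $p$ be a special ICS in $M_\kappa$, finite or infinite. For $k\ge n+1$ there are numbers $r_k$, with the sign of $c_{k-1}$, such that*
$$\frac{c_{k-1}}{c_k}\,p_k-p_{k-1}=-r_k\,(p_{k-n}-p_{k-n-1}),\tag{1}$$
$$r_kr_{k+1}=\frac{c_{k-1}}{c_k}\,\frac{\ell_k^2}{\ell_{k-n}^2},\tag{2}$$
$$\frac{r_k}{r_{k+1}}=1+\kappa X_k,\qquad X_k:=\frac{(\ell_k^2-\ell_{k-1}^2)^2}{4\,\ell_k^2\,c_kc_{k-1}}.\tag{3}$$

For $\kappa=0$, (3) says that $r_k$ is constant, and (1) becomes the relation $p_{k+n}=v-rp_k$ of Theorem KK. For a near spherical ICS, $r_k$ is positive and nonincreasing. For a hyperbolic ICS, it is positive and nondecreasing. In these two cases we put $r=\lim r_k$.

When a curved ICS converges, we move its limit to $o$ and write $p_k=(t_k,x_k)$ with $x_k\in\mathbb R^d$.

**Theorem 2 (the sphere).**

(a) *For almost every initial simplex, both the near and the far construction continue forever.*

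(b) *Every near ICS has $\cos^n(\pi/n)\le r<1$ and converges. There is a centred ICS $q$ in $\mathbb R^d$ with scale factor $r$ such that*
$$x_k=q_k+o(r^{k/n}).\tag{4}$$

(c) *Every far ICS converges exponentially to a cycle of period $d+2$ formed by the vertices of a regular simplex inscribed in $\mathbb S^d$.*

**Theorem 3 (hyperbolic space).** *Every ICS in $\mathbb H^d$ has $r<\infty$, and exactly one of the following holds.*

(a) *Contracting case: $r<1$. The sequence converges, and (4) holds for a centred ICS $q$ in $\mathbb R^d$ with scale factor $r$.*

(b) *Critical case: $r=1$. The sequence converges, and $k\,x_k=q_k+o(1)$. Here $q$ is a centred periodic ICS in $\mathbb R^d$, of period $2d+4$, whose size is fixed by*
$$\sum_{i=1}^{n}\frac{(b_{i+1}^2-b_i^2)^2}{b_{i+1}^2}=(2d+4)^2.\tag{5}$$

(c) *Expanding case: $r>1$. Then $d\ge3$, and $\ell_k/b_k\to1$ for the chords $b_k$ of an ICS in $\mathbb R^{d-1}$ with scale factor $r$.*

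**Theorem 4 (every model occurs).** *Allow the indices of an ICS to start at any $k_0$.*

(a) *Every centred ICS in $\mathbb R^d$ with $r<1$ is the model, in the sense of (4), of a near spherical ICS and of a hyperbolic ICS.*

(b) *Every centred periodic ICS in $\mathbb R^d$, scaled to satisfy (5), is the model of a critical hyperbolic ICS.*

(c) *Every ICS in $\mathbb R^{d-1}$ with $r>1$ is the model of an expanding ICS in $\mathbb H^d$. In particular, expanding sequences exist if and only if $d\ge3$.*

*In (a) and (c), the curved ICS is unique up to isometry and deletion of initial terms.*

Theorems 2 and 3 settle the analogue of Goddyn's question for these constructions.

**Corollary.** *There is no periodic hyperbolic ICS and no periodic near spherical ICS. The only periodic far ICS is the regular simplex, of period $d+2$.*

As an example, a periodic ICS in $\mathbb R^2$ has $a_k=(2\pm\sqrt3)/4$. By (5), every ICS in $\mathbb H^2$ therefore either converges exponentially, or has $k^2\ell_k^2$ tending alternately to the universal constants $8(1\pm1/\sqrt3)$.

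We do not classify spherical sequences that mix near and far centres, although Theorem 1 applies to them.

## 2. The structure theorem

From now on $\kappa=\pm1$.

The span of linearly independent points $v_1,\dots,v_m\in M_\kappa$ is nondegenerate, and the form "$\cdot$" is positive definite on its orthogonal complement. Let $Q(v_1,\dots,v_m)$ be the unique vector $Q$ in the span with $\langle Q,v_i\rangle=1$ for all $i$. Let $\gamma(v_1,\dots,v_m)$ be the coefficient of $v_1$ in $Q$.

In an ICS, for $k\ge d+1$,
$$p_k=c_k\,Q(p_{k-d-1},\dots,p_{k-1}),\qquad c_k\neq0.\tag{6}$$
The next lemma is a curved counterpart of [KK, Lemma 2.4(3)].

**Lemma 5.** *Suppose that $y\in M_\kappa$ is equidistant from $v_1,\dots,v_m$ and lies outside their span. Then $\gamma(v_1,\dots,v_m,y)$ is a positive multiple of $\gamma(v_1,\dots,v_m)$. In particular, $\gamma>0$ for any independent list in which each point is equidistant from all earlier ones.*

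*Proof.* Put $Q=Q(v_1,\dots,v_m)$ and $c=\langle y,v_i\rangle$. Then $y=cQ+w$, where $w\ne0$ is orthogonal to the span. The new vector has the form
$$Q(v_1,\dots,v_m,y)=Q+\beta w=(1-\beta c)Q+\beta y.$$
We have $c\langle Q,Q\rangle+\beta\langle w,w\rangle=1$ and $c^2\langle Q,Q\rangle+\langle w,w\rangle=1$. Hence
$$1-\beta c=\frac{1-c}{\langle w,w\rangle}=\frac{|y-v_1|^2}{2|w|^2}>0.$$
The last assertion follows by induction from $\gamma(v_1)=1$. ∎

**Proof of Theorem 1.** The case $\kappa=0$ is Theorem KK. For $\kappa=\pm1$, we follow [KK, Lemma 4.3] in comparing two normals to one hyperplane. Put
$$j=k-n,\qquad e_j=p_j-p_{j-1},\qquad f_k=\frac{c_{k-1}}{c_k}p_k-p_{k-1}.$$
For $j+1\le i\le j+d=k-2$ we have
$$\langle e_j,p_i\rangle=c_i-c_i=0,\qquad \langle f_k,p_i\rangle=c_{k-1}-c_{k-1}=0.$$
These $d$ points $p_i$ are independent, and $e_j\neq0$. So $f_k=-r_ke_j$ for some $r_k$, which is (1).

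Now pair (1) with $p_{k-1}$. We have $\langle f_k,p_{k-1}\rangle=c_{k-1}-1$. By (6) and Lemma 5, $\langle e_j,p_{k-1}\rangle=c_{k-1}\gamma\,(1-c_j)$ with $\gamma=\gamma(p_j,\dots,p_{j+d})>0$. Therefore $r_kc_{k-1}\gamma\,\ell_j^2=\ell_{k-1}^2$, which gives the sign of $r_k$.

Since $e_j\perp p_{j+1}$ and $f_{k+1}\perp p_{k-1}$,
$$\langle e_j,e_{j+1}\rangle=c_j-1,\qquad \langle f_k,f_{k+1}\rangle=\frac{c_{k-1}}{c_k}(c_k-1).$$
This proves (2).

Finally, $\langle f_k,f_k\rangle=c_{k-1}^2/c_k^2-2c_{k-1}+1$. Multiplying by $\kappa$ and rearranging gives
$$r_k^2\,\ell_{k-n}^2=\frac{c_{k-1}}{c_k}\,\ell_k^2+\kappa\Big(\frac{c_{k-1}}{c_k}-1\Big)^2.\tag{7}$$
Divide (7) by $r_kr_{k+1}\ell_{k-n}^2=(c_{k-1}/c_k)\ell_k^2$ to obtain (3). ∎

### A scalar description

Euclidean points $v_0,\dots,v_m$ satisfy $|v_i-v_j|=\ell_j$ for all $i<j$ exactly when the vectors $(v_i-v_{i-1})/\ell_i$ have Gram matrix $J(a_1,\dots,a_{m-1})$. So a nondegenerate simplex with these edges exists if and only if $(a_1,\dots,a_{m-1})\in U_m$.

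Let $R$ be its circumradius, and let $w$ be the vector from $v_m$ to its circumcenter. The inner products of $w$ with the unit vectors above are $0,\dots,0,-\ell_m/2$. For any $\ell_{m+1}>0$, adjoining $w/\ell_{m+1}$ gives a singular Gram matrix. This matrix is $J(a_1,\dots,a_m)$ with its last diagonal entry replaced by $R^2/\ell_{m+1}^2$. We obtain a form of [KK, Lemma 2.4(2)]:
$$F(a_1,\dots,a_m)=\big(1-R^2/\ell_{m+1}^2\big)\,F(a_1,\dots,a_{m-1}).\tag{8}$$

**Lemma 6.** *A finite or infinite positive sequence $\ell_1,\ell_2,\dots$, of length at least $d+1$ and with all $c_k\ne0$, is the chord sequence of a special ICS in $M_\kappa$ if and only if, for all $k\ge d+1$,*
$$(a_{k-d},\dots,a_{k-2})\in U_d,\qquad F(a_{k-d},\dots,a_{k-1})=\frac{\kappa\ell_k^2}{4}\,F(a_{k-d},\dots,a_{k-2}).\tag{9}$$
*The ICS is unique up to isometry.*

*Proof.* Given an ICS, move $p_k$ to $o$. Its $d+1$ predecessors become $(c_k,v_i)$, where the $v_i$ form a nondegenerate Euclidean simplex and
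$$|v_i|^2=\kappa(1-c_k^2)=\ell_k^2-\kappa\ell_k^4/4.$$
Then (8) gives (9).

Conversely, (8) and (9) let us reverse this construction for each $k$. We get $d+2$ points with the required chords. The first $d+1$ are independent because $c_k\neq0$. The last $d+1$ are independent by (6) and Lemma 5.

Consecutive configurations overlap in $d+1$ independent points with the same Gram matrix. They can therefore be glued by a unique isometry. ∎

We record four facts.

**(F1)** By (9), $a_k<1$. Equivalently, $\ell_{k+1}>\ell_k/2$.

**(F2)** There is $\eta=\eta(d)>0$ such that, in a hyperbolic ICS, each interval $k-d<i\le k$ with $k\ge d+1$ contains an index with $|1-\ell_{i-1}^2/\ell_i^2|\ge\eta$. Indeed, (9) gives $F(a_{k-d},\dots,a_{k-1})<0$, whereas $F(\frac14,\dots,\frac14)=(d+2)/2^{d+1}>0$.

**(F3)** If all $\alpha_i>0$ and $J(\alpha_1,\dots,\alpha_m)$ is positive semidefinite, then $J(\alpha_1,\dots,\alpha_{m-1})$ is positive definite. Otherwise the larger matrix would have a nonzero kernel vector with last entry $0$. This is impossible for a tridiagonal matrix with nonzero off-diagonal entries.

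**(F4)** Put $E_k=|c_k|^{-1}\prod_{i=k-n+1}^k\ell_i^2$. By (2),
$$E_k/E_{k-1}=|r_kr_{k+1}|.$$
By (F1) and $|c_k|\le1+\ell_k^2/2$, we have $E_k\ge y^{2n}/(1+y^2/2)$ with $y=2^{-n}\ell_{k-n+1}$. So if $E_k$ is bounded, then $\ell_k$ is bounded. If $E_k\to0$ exponentially, then $\ell_k\to0$ exponentially.

## 3. Sequences with square-summable chords

**Proposition 7.** *Let $p$ be a near spherical or a hyperbolic ICS. Assume that $\sum\ell_k^2<\infty$ and that $r_k\le1$ for large $k$. Put $s_k=(r_{n+1}\cdots r_k)^{1/n}$. Then $r>0$, the sequence $p$ converges, and there is a centred ICS $q$ in $\mathbb R^d$ with scale factor $r$ such that*
$$x_k/s_k=r^{-k/n}q_k+o(1),\qquad \ell_k/s_k=r^{-k/n}b_k+o(1).$$

*Proof.* **Step 1: scale.** Since $c_k\to1$, (2) gives $\ell_k/\ell_{k-n}\to r$. By (F1), it follows that $r\ge2^{-n}$ and $\ell_{k+1}\asymp\ell_k$. Then (2) and (3) give
$$\frac{r_k}{r_{k+1}}=1+O(\ell_k^2),\qquad \frac{\ell_k}{\ell_{k-n}}=r_k\big(1+O(\ell_k^2)\big),\qquad \frac{s_k}{s_{k-n}}=r_k\big(1+O(\ell_k^2)\big).\tag{10}$$
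The errors are summable, so $\ell_k\asymp s_k$.

**Step 2: convergence.** Put $z_k=p_k+r_kp_{k-n}$. By (1),
$$z_k-z_{k-1}=\Big(1-\frac{c_{k-1}}{c_k}\Big)p_k+(r_k-r_{k-1})\,p_{k-n-1}.\tag{11}$$
Both coefficients are $O(\ell_k^2)$.

In the hyperbolic case, the first coordinate $\zeta_k$ of $z_k$ is a sum of two positive terms, and (11) gives
$$|\zeta_k-\zeta_{k-1}|\le C\ell_k^2(\zeta_k+\zeta_{k-1}).$$
So $\zeta_k$ is bounded, and hence $p_k$ is bounded. On the sphere boundedness is automatic.

By (11), $z_k$ converges. Since $p_k-p_{k-n}\to0$, the sequence $p_k$ converges too. Move its limit to $o$. For two points tending to $o$, the ratio of their chord to the distance between their $x$-coordinates tends to $1$.

**Step 3: the profile.** Put $y_k=x_k+r_kx_{k-n}$ and $m_k=\sup_{i\ge k}|x_i|$. Then $y_k\to0$ and $m_{k-n}\le m_k+O(s_k)$. Summing (11) from $k+1$ to $\infty$ gives $|y_k|=o(m_k+s_k)$. Also,
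$$(1+r_k)\,x_k=y_k+r_k(x_k-x_{k-n}).\tag{12}$$
The last term is $O(s_k)$, and $s_k$ is eventually nonincreasing. Taking suprema in (12) gives $m_k=O(s_k)$. Consequently $y_k=o(s_k)$.

Put $w_k=(x_k-x_{k-1})/s_k$. By (1) and (10), $w_k=-w_{k-n}+O(\ell_k^2)$. So $(-1)^jw_{i+jn}$ converges as $j\to\infty$, for each $i$. By (12) and $s_k/s_{k-1}\to r^{1/n}$, the sequence $(-1)^jx_{i+jn}/s_{i+jn}$ converges as well. Thus the limits
$$q_i=\lim_{j\to\infty}x_{i+2jn}/s_{2jn}$$
exist, and they satisfy $q_{i+n}=-rq_i$ and the stated asymptotics.

The equidistance conditions pass to the limit, and $b_i>0$ because $\ell_k\asymp s_k$. The Gram matrix of $d+1$ consecutive unit steps of $q$ is a positive semidefinite matrix $J$. By (F3), any $d$ consecutive steps are independent. So $q$ is a special ICS. ∎

Suppose now that $r<1$. By (F4), $\ell_k\to0$ exponentially, so Proposition 7 applies. By (10), $r_k/r-1$ is exponentially small, and hence $s_k\sim Cr^{k/n}$. Rescaling $q$ gives (4). Using (10) once more gives
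$$\ell_k=b_k\big(1+O(r^{2k/n})\big).\tag{13}$$

## 4. The classification

### Proof of Theorem 2

**(a)** In this part we keep the initial terms. Start with independent points $p_0,\dots,p_d$. If $p_i,\dots,p_{i+d}$ are independent, their two circumcenters exist. By (6), the next window is independent exactly when $\gamma(p_i,\dots,p_{i+d})\neq0$.

By Lemma 5, this number is positive for $i\ge d$. For $i<d$ it is a positive multiple of $\gamma(p_i,\dots,p_d)$.

The product of $\gamma(p_i,\dots,p_d)$ with the Gram determinant of $p_i,\dots,p_d$ is real analytic on $(\mathbb S^d)^{d+1}$. It equals $1$ at an orthonormal frame, so it vanishes only on a null set.

**A step common to (b) and (c).** For a near or far ICS we have $c_kc_{k-1}>0$. So $|r_k|$ is nonincreasing, and
$$X_k=\frac{(c_k-c_{k-1})^2}{\ell_k^2c_kc_{k-1}}\ge\frac{(c_k-c_{k-1})^2}{4}.$$
Suppose that $\lim|r_k|\ge1$. Then $\sum X_k<\infty$ by (3), so $c_k-c_{k-1}\to0$.

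Let $\Gamma_k$ be the Gram matrix of $p_{k-d-1},\dots,p_k$. It is singular. If $c$ is an accumulation point of $(c_k)$, a subsequence of $(\Gamma_k)$ tends to the matrix with diagonal entries $1$ and all other entries $c$. Its determinant is $(1-c)^{d+1}(1+(d+1)c)$. Hence
$$c\in\{1,\,-1/(d+1)\}.\tag{14}$$

**(b)** Suppose that a near ICS has $r\ge1$. By (14), $c_k\to1$, so $E_k\to0$. But $E_k$ is nondecreasing by (F4), a contradiction. Thus $r<1$. Section 3 gives (4), and Theorem KK gives the lower bound on $r$.

**(c)** A far ICS has $\ell_k^2>2$, so $\lim|r_k|\ge1$ by (F4). By (14), $\delta_k:=c_k+1/(d+1)\to0$.

Write $\Gamma_k=\Gamma+\Delta_k$, where $\Gamma$ is the Gram matrix of the regular simplex. The kernel of $\Gamma$ is spanned by the all-ones vector $\mathbf 1$, so its adjugate is a positive multiple of $\mathbf 1\mathbf 1^T$. Expanding $\det\Gamma_k=0$ gives
$$\tfrac12\mathbf 1^T\Delta_k\mathbf 1=(d+1)\delta_k+d\,\delta_{k-1}+\dots+\delta_{k-d}=O\Big(\max_{0\le i\le d}\delta_{k-i}^2\Big).$$
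The characteristic polynomial of the linear part is the derivative of $1+z+\dots+z^{d+1}$. The latter has simple roots on the unit circle. By the Gauss–Lucas theorem, the roots of its derivative lie in the open unit disc.

Put $D_k=(\delta_k,\dots,\delta_{k-d+1})$. In a suitable norm, and for some $\theta<1$,
$$\|D_k\|\le\theta\|D_{k-1}\|+o(\|D_k\|+\|D_{k-1}\|).$$
So $\delta_k\to0$ exponentially.

The sum $\Sigma_k=p_{k-d-1}+\dots+p_k$ satisfies $|\Sigma_k|^2=\mathbf 1^T\Delta_k\mathbf 1$. Therefore $p_k-p_{k-n}=\Sigma_k-\Sigma_{k-1}$ is exponentially small. The $n$ subsequences $(p_{i+jn})_j$ converge exponentially, and their limits have Gram matrix $\Gamma$. ∎

### Proof of Theorem 3

Here $r_k$ is nondecreasing, with limit $r\in(0,\infty]$. The case $r<1$ was settled in Section 3.

**The case $r=1$.** By (F4), $\ell_k$ and $c_k$ are bounded. By (3), $\sum X_k<\infty$. By (F1) and (F2), there is $\varepsilon>0$ with
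$$X_{k-d+1}+\dots+X_k\ge\varepsilon\,\ell_{k-d}^2 .$$
Thus $\sum\ell_k^2<\infty$. Proposition 7 gives a centred periodic ICS $q$ with $x_k=s_k(q_k+o(1))$. It remains to find the size of $s_k$.

Put $u_k=-\log r_k$, which decreases to $0$. Let $4W$ be the left side of (5) for $q$. Then $W>0$ by (F2), and (3) gives
$$u_k-u_{k+n}=(W+o(1))\,s_k^2 .$$
Sum this over $k,k+n,k+2n,\dots$. Since $s_{k+1}/s_k\to1$, we get $u_k/s_k^2\to\infty$. Hence $u_{k+n}/u_k\to1$.

Since $s_k/s_{k-1}=e^{-u_k/n}$, we have $s_k^2-s_{k+n}^2\sim2u_ks_k^2$. Therefore
$$u_k^2-u_{k+n}^2\sim 2Wu_ks_k^2\sim W\,(s_k^2-s_{k+n}^2).$$
Summing again gives $u_k\sim\sqrt W\,s_k$. It follows that
$$\frac1{s_k}-\frac1{s_{k-1}}=\frac{1-e^{-u_k/n}}{s_k}\longrightarrow\frac{\sqrt W}{n},$$
and so $ks_k\to n/\sqrt W$.

Replace $q$ by $(n/\sqrt W)\,q$. Then $kx_k=q_k+o(1)$, and the left side of (5) becomes $4n^2=(2d+4)^2$.

**The case $1<r\le\infty$.** By (F4), $E_k$ grows at least exponentially. Since $c_k>\ell_k^2/2$, (F1) gives
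$$E_k\le C\ell_{k-1}^{2n-2},\qquad X_k\le 9/\ell_{k-1}^2.$$
So $\ell_k$ grows at least exponentially, and $X_k$ is exponentially small. By (3), $r<\infty$ and $r_k\to r$ exponentially.

Rewrite (2) as
$$r_kr_{k+1}=\frac{\ell_{k-1}^2}{\ell_{k-n}^2}\cdot\frac{1+2/\ell_{k-1}^2}{1+2/\ell_k^2}.$$
Thus $\ell_{k+d+1}/\ell_k\to r$ exponentially. So $\ell_k/b_k\to1$ for a positive sequence with $b_{k+d+1}=rb_k$. Inserting this growth rate into the error terms gives
$$\ell_k=b_k\big(1+O(r^{-2k/(d+1)})\big).\tag{15}$$

Put $a_k^*=b_k^2/4b_{k+1}^2$. Divide the equation in (9) by $\ell_k^2$, and let $k\to\infty$ in each residue class modulo $d+1$. We find that every $J(a^*_k,\dots,a^*_{k+d-2})$ is positive semidefinite and singular.

By (F3) and Theorem KK, $(b_k)$ is the chord sequence of an ICS in $\mathbb R^{d-1}$, whose scale factor is $r$. The only scale factor in $\mathbb R^1$ is $1/8$, so $d\ge3$. ∎

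## 5. Proof of Theorem 4

We solve (9) backwards from $k=\infty$.

### The backward map

Fix a model with chords $b_k$ and scale factor $r$, and put $a^*_k=b_k^2/4b_{k+1}^2$. We treat two cases in parallel.

- The *small case* covers parts (a) and (b). Put $h_k=\ell_k^2$ and $N=n$.
- The *large case* covers part (c), where $\kappa=-1$ and $d\geq3$. Put $h_k=\ell_k^{-2}$ and $N=d+1$.

Define states $Z_k=(a_{k-d+1},\dots,a_{k-1};h_k)$ and model states $Z_k^*=(a^*_{k-d+1},\dots,a^*_{k-1};0)$. The model states are $N$-periodic.

The equation in (9) reads $Z_{k-1}=B(Z_k)$, where
$$B(\alpha_1,\dots,\alpha_{d-1};h)=\big(\alpha_0,\dots,\alpha_{d-2};\,(4\alpha_{d-1})^{\pm1}h\big).$$
The exponent is $+1$ in the small case and $-1$ in the large case. In the two cases respectively, $\alpha_0$ solves
$$F(\alpha_0,\dots,\alpha_{d-1})=\tfrac{\kappa h}{4}F(\alpha_0,\dots,\alpha_{d-2}),\qquad F(\alpha_0,\dots,\alpha_{d-2})=-4h\,F(\alpha_0,\dots,\alpha_{d-1}).$$
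Each equation is linear in $\alpha_0$. At a model state, the coefficient of $\alpha_0$ is minus a principal minor of a positive definite matrix, so it is nonzero. Thus $B$ is analytic near each $Z_k^*$, and $B(Z^*_k)=Z^*_{k-1}$.

**Lemma 8.** *Let a finite or infinite sequence of states satisfy $Z_{k-1}=B(Z_k)$ and $h_k>0$, with each $Z_k$ sufficiently close to $Z_k^*$. Then it comes from an ICS in $M_\kappa$, which is near if $\kappa=1$.*

*Proof.* We have $c_k>0$. By Lemma 6, it suffices to check that $J(\alpha_0,\dots,\alpha_{d-2})$ is positive definite at each step. In the small case this holds at the model, and hence nearby.

In the large case, the model has $J(\alpha_0,\dots,\alpha_{d-3})$ positive definite, and
$$F(\alpha_0,\dots,\alpha_{d-1})=-\alpha_{d-1}F(\alpha_0,\dots,\alpha_{d-3})<0.$$
Both the definiteness and the negativity persist nearby. So the remaining leading minor, $F(\alpha_0,\dots,\alpha_{d-2})=-4hF(\alpha_0,\dots,\alpha_{d-1})$, is positive. ∎

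Let $G=B^N$, considered near its fixed point $P=Z_N^*=(\alpha^*;0)$. It has the form
$$G(\alpha;h)=\big(\Pi(\alpha)+O(h);\ h\,(\mu(\alpha)+O(h))\big).\tag{16}$$
By Theorem KK, the shift on $U_m$ has order dividing $m+2$. This determines $\Pi$ as follows.

- In the small case, $B|_{h=0}$ is the inverse shift on $U_d$. So $\Pi$ is the identity, and $\mu(\alpha^*)=r^{-2}$.
- In the large case, $B|_{h=0}$ ignores $\alpha_{d-1}$ and acts on the first $d-2$ coordinates as the inverse shift on $U_{d-1}$. So $\Pi$ preserves these coordinates and depends only on them, and $\mu(\alpha^*)=r^2$.

### Parts (a) and (c)

Here $A=DG(P)$ has the simple eigenvalue $\mu=\mu(\alpha^*)>1$. Its eigenvalues on the invariant hyperplane $\{h=0\}$ lie in $\{0,1\}$. Choose a norm in which $\|A\|=\mu$ and $\|A|_{h=0}\|<\mu$. We use Poincaré's classical construction of an unstable curve.

The number $\tau=\mu^m b_{mN}^{\pm2}$ is positive and independent of $m$. Let $v$ be the $\mu$-eigenvector with $h$-coordinate $\tau$. Write $Z_{mN}=P+\mu^{-m}w_m$. The orbit equation becomes
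$$w_m=G_m(w_{m+1}),\qquad G_m(w)=\mu^m\big(G(P+\mu^{-m-1}w)-P\big).$$
On any fixed ball, $G_m=A/\mu+O(\mu^{-m})$ in the $C^1$ norm. In particular, $G_m$ is $(1+O(\mu^{-m}))$-Lipschitz there, and $G_m(v)=v+O(\mu^{-m})$.

*Existence.* These errors are summable. So for large $m$ the limit
$$w_m=\lim_{j\to\infty}G_m\circ\dots\circ G_j(v)$$
exists, solves the orbit equation, and equals $v+O(\mu^{-m})$.

Fill in the intermediate states using $B$. Lemma 8 gives an ICS with $\ell_k/b_k\to1$. By Theorems 2 and 3 it has a model, and that model has chords $b_k$. So the model is congruent to the given one. In (a), both models converge to $0$, so the congruence is an orthogonal map.

*Uniqueness.* By (13) or (15), any ICS with the given model yields a bounded solution $(w_m)$ whose $h$-coordinate tends to $\tau$. Let $w'_m$ be its component in $\{h=0\}$, projected along $v$. Then $\|w'_m\|\le\theta\|w'_{m+1}\|+o(1)$ for some $\theta<1$. Hence $w'_m\to0$ and $w_m\to v$.

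For two such solutions and $m$ large, the Lipschitz bounds give
$$\|w_m-\tilde w_m\|\le C\|w_j-\tilde w_j\|\longrightarrow0\qquad(j\to\infty).$$
So the chords eventually agree, and Lemma 6 gives uniqueness up to isometry.

By Theorem KK, models in $\mathbb R^{d-1}$ with $r>1$ exist for every $d\ge3$.

### Part (b)

We are now in the small case, with $\kappa=-1$ and $\mu(\alpha^*)=1$. The linearization no longer suffices, so we use the monotonicity formula.

Let $Z=(\alpha;h)$ be close to $P$, with $h>0$. By Lemma 8, the states $B^{3n}Z,\dots,BZ,Z$ come from a finite hyperbolic ICS. Let $k$ be its last index, and put $u(Z)=-\log r_k$. By (7), $r_k$ depends only on $\ell_k$, $\ell_{k-1}$ and $\ell_{k-n}$. Hence $u(G(Z))=-\log r_{k-n}$.

Write $G(Z)=(\alpha';h')$, $u=u(Z)$ and $u'=u(G(Z))$. On a fixed small neighbourhood of $P$, and for some $\varepsilon>0$,
$$|\alpha'-\alpha|\le Ch,\qquad h'=h\,e^{2u+O(h)},\qquad |u|\le C(|\alpha-\alpha^*|+h),\qquad u'-u\ge\varepsilon h.\tag{17}$$
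The first estimate is (16), and the second is (7). The third follows by comparing the second with (16). The fourth follows from (3) and (F2).

Fix a small $\sigma>0$ and take $0<h^{(0)}\le\sigma^2$. Below, $C$ denotes constants independent of $\sigma$ and $h^{(0)}$. Put
$$Z^{(m)}=(\alpha^{(m)};h^{(m)})=G^m(\alpha^*;h^{(0)}),\qquad S_m=\sum_{i<m}h^{(i)}.$$
We claim that, as long as $S_m\le\sigma$, the orbit stays in the neighbourhood and
$$|\alpha^{(m)}-\alpha^*|\le CS_m,\qquad \tfrac12h^{(0)}+\tfrac\varepsilon3S_m^2\le h^{(m)}\le h^{(0)}+CS_m^2.\tag{18}$$

Assume that the earlier states lie in the neighbourhood. The first bound is immediate from (17). For $i<m$ it gives $|u(Z^{(i)})|\le CS_{i+1}$, and so
$$|h^{(i+1)}-h^{(i)}|\le Ch^{(i)}S_{i+1}.$$
Summing gives the upper bound on $h^{(m)}$. For small $\sigma$, the state $Z^{(m)}$ is then also in the neighbourhood.

For the lower bound, (17) gives $u(Z^{(i)})\ge\varepsilon S_i-Ch^{(0)}$. Using the upper bound and the smallness of $\sigma$, we obtain
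$$h^{(i+1)}-h^{(i)}\ge h^{(i)}\big(\varepsilon S_i-Ch^{(0)}\big),\qquad S_{i+1}^2-S_i^2\le h^{(i)}\big(3S_i+h^{(0)}\big).$$
Summing gives $h^{(m)}\ge h^{(0)}+\frac\varepsilon3S_m^2-C\sigma h^{(0)}$. This proves (18).

By (18), there is a last index $M$ with $S_M\le\sigma$, and $S_M>\sigma-h^{(M)}\ge\sigma/2$. Since $h^{(i+1)}\le2h^{(i)}$ for $i<M$, we have $M\to\infty$ as $h^{(0)}\to0$.

Pass to a diagonal subsequence along which $Z^{(M-j)}\to Y_j$ and $S_{M-j}\to\sigma_j$ for every $j\ge0$. Then $G(Y_{j+1})=Y_j$ and $\sigma_0\ge\sigma/2$. Moreover,
$$\sigma_j=\sigma_{j+1}+h(Y_{j+1}),\qquad \tfrac\varepsilon3\sigma_j^2\le h(Y_j)\le C\sigma_j^2,\qquad |\alpha(Y_j)-\alpha^*|\le C\sigma_j.$$
If $\sigma_{j+1}=0$, then $\sigma_j=0$. So every $\sigma_j$ and every $h(Y_j)$ is positive. Also $\sum_j h(Y_j)<\infty$, so $\sigma_j\to0$ and $Y_j\to P$.

Set $Z_{jn}=Y_j$ for large $j$, and fill in the intermediate states using $B$. By Lemma 8 we obtain a hyperbolic ICS with $\ell_k\to0$ and $a_k-a_k^*\to0$. By (2), it has $r=1$.

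Its model from Theorem 3(b) has the ratios $a_k^*$, so it is similar to the given model. Both are centred and satisfy (5), so they differ by an orthogonal map. ∎
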